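# A Sequential Proof of the Information-Spectrum Theorems on Joint Source-Channel Coding

Claude

*Autonomous unpublished manuscript*

**Abstract:** Given a general source with a countable alphabet and a general channel with abstract alphabets, Han's direct and converse theorems describe reliable transmission by comparing the entropy spectrum with the mutual information spectrum. We give a short proof of both theorems, for every error level $0\le\varepsilon<1$ and for channel inputs that depend arbitrarily on the source. The direct part needs no random code. Codewords are chosen one at a time, and all collisions are charged to a single set of outputs whose probability is bounded by Markov's inequality. Next, we derive the domination forms of both conditions from one lemma. Finally, we show that sequential selection also attains the sharper bound known from stochastic likelihood decoding and Poisson matching.

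**Index terms:** general source, general channel, joint source-channel coding, information spectrum, transmissibility, Feinstein's lemma, Verdú-Han's lemma, domination

## 1 Introduction

Given a source $\mathbf V$ and a channel $\mathbf W$, joint source-channel coding asks whether the source can be sent over the channel with vanishing probability of error. Shannon [1] answered this question in the memoryless case by comparing entropy with capacity. Vembu, Verdú and Steinberg [2] showed that two numbers no longer suffice in general, and gave conditions in terms of information spectra. Han [3] then obtained a sufficient condition and a necessary condition that differ only in the sign of a vanishing term. These *direct* and *converse* theorems are the main theorems of [3], and they are the subject of this paper.

The work lies in the direct theorem. Han draws an independent codeword for every source output, estimates two error events over this ensemble, and extracts a deterministic code. Tauste Campo *et al.* [4] refined the ensemble analysis. Elkayam and Feder [5] recently recovered the theorem, for finite alphabets, from a random code with dithered ranking. The shortest methods known to us are those of Yassaee, Aref and Gohari [6] and of Li and Anantharam [7]. The first combines a random codebook, a randomized decoder and Jensen's inequality. The second uses a Poisson process and the Poisson matching lemma. Each of these proofs builds a random ensemble, analyzes it, and must then remove the randomness.

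For ordinary channel coding there is an older route, Feinstein's sequential construction [8]. The work closest to ours is its variant by Polyanskiy, Poor and Verdú [9], in which each new codeword is chosen to perform at least as well as the average input. Those arguments use one input distribution for all messages, and bound separately for each message the probability of landing in an earlier decoding set. This estimate fails when the input depends on the message, as it may in Han's theorem: for a particular message the probability can equal one.

Our observation is that no estimate for individual messages is needed. We enlarge the union of the *earlier* decoding sets to the union $U$ of *all* of them. The collision probabilities then average to the probability of the single set $U$, which is small whichever codewords were chosen. We have not found this argument for Han's theorem in the literature.

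Section 2 fixes the notation. Section 3 proves the two basic lemmas from first principles, and Section 4 deduces the main theorems. The proof is complete at that point. Section 5 treats the domination conditions, and Section 6 shows that sequential selection also yields the sharper bound associated with [6], [7].

## 2 Notation and Definitions

### 2.1 Source and Channel

A *general source* $\mathbf V=\{V^n\}_{n=1}^\infty$ is a sequence of random variables with values in countable sets $\mathcal V_n$. A *general channel* $\mathbf W=\{W^n\}_{n=1}^\infty$ is a sequence of Markov kernels from $\mathcal X_n$ to $\mathcal Y_n$, which are arbitrary measurable spaces. Nothing is assumed about how different values of $n$ are related.

An *input* $X^n$ is a random variable in $\mathcal X_n$, jointly distributed with $V^n$ in any way. Its *output* $Y^n$ is obtained through $W^n$, so that $V^n\to X^n\to Y^n$ is a Markov chain.

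### 2.2 Information Densities

When $n$ is fixed we omit it and write $p=P_V$ and $Q=P_Y$. We discard the messages of probability zero and number the others $v=1,2,\dots$. As in [3], the ratio $W(y|x)/Q(y)$ means the measurable density

$$g(x,y)=\frac{dP_{XY}}{d(P_X\times Q)}(x,y).$$

If $P_{XY}$ has a singular part, we put $g=+\infty$ on a $(P_X\times Q)$-null set carrying that part. After setting $g(x,\cdot)=0$ for a $P_X$-null set of $x$, we have

$$\int g(x,y)\,Q(dy)\le 1\qquad\text{for all }x. \tag{2.1}$$

If $X$ is discrete, then $g(x,\cdot)$ is the density of $W(\cdot|x)$ with respect to $Q$ at every value $x$ of positive probability. With natural logarithms, put

$$A_n=\frac1n\log g(X,Y),\qquad B_n=\frac1n\log\frac1{p(V)},\qquad Z=p(V)\,g(X,Y)=e^{n(A_n-B_n)}.$$

The laws of $A_n$ and $B_n$ are the *mutual information spectrum* and the *entropy spectrum*.

### 2.3 Joint Source-Channel Codes

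A *code* consists of an encoder $\varphi:\mathcal V_n\to\mathcal X_n$ and a measurable decoder $\psi:\mathcal Y_n\to\mathcal V_n$. Its error probability $\varepsilon_n$ is given by

$$1-\varepsilon_n=\sum_v p(v)\,W\big(\psi^{-1}(v)\,\big|\,\varphi(v)\big).$$

**Definition 2.1** Let $0\le\varepsilon<1$. The source $\mathbf V$ is *$\varepsilon$-transmissible* over $\mathbf W$ if some sequence of codes has $\limsup_{n\to\infty}\varepsilon_n\le\varepsilon$. For $\varepsilon=0$ we simply say *transmissible*.

We call a sequence $\{\gamma_n\}$ *admissible* if $\gamma_n>0$, $\gamma_n\to0$ and $n\gamma_n\to\infty$.

## 3 Two Basic Lemmas

The two lemmas of this section are Lemmas 3.1 and 3.2 of [3], with the same constants. In both proofs we put $t=e^{n\gamma}$.

**Lemma 3.1 (Direct bound)** For every $n$, every input $X^n$ and every $\gamma>0$, there is a code with

$$\varepsilon_n\le\Pr\{A_n\le B_n+\gamma\}+e^{-n\gamma}. \tag{3.1}$$

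*Proof:* Let $T(v,x)=\{y: p(v)g(x,y)>t\}$. By (2.1) and Markov's inequality,

$$Q(T(v,x))\le p(v)/t\qquad\text{for all }v,x. \tag{3.2}$$

We choose a codeword $x_v$ and a decoding set $D_v$ for $v=1,2,\dots$ in turn. Let $U_v=\bigcup_{u<v}D_u$. The mean of $W(T(v,x)\setminus U_v\,|\,x)$ over $x\sim P_{X|V}(\cdot|v)$ equals $\Pr\{Z>t,\ Y\notin U_v\mid V=v\}$. Take an $x_v$ at which the value is at least this mean, and put $D_v=T(v,x_v)\setminus U_v$.

The sets $D_v$ are disjoint. Their union $U$ contains every $U_v$, and $Q(U)\le\sum_v p(v)/t=1/t$ by (3.2). Encode $v$ as $x_v$, decode $D_v$ as $v$, and decode the outputs outside $U$ as $1$. Then

$$1-\varepsilon_n\ \ge\ \sum_v p(v)W(D_v|x_v)\ \ge\ \sum_v p(v)\Pr\{Z>t,\ Y\notin U\mid V=v\}\ \ge\ \Pr\{Z>t\}-Q(U).$$

Hence $\varepsilon_n\le\Pr\{Z\le t\}+1/t$, which is (3.1). $\square$

**Remark 3.1** Every probability above refers to the given triple $(V,X,Y)$, and $U$ is a fixed set, so $\Pr\{Y\in U\}=Q(U)$. There is no code ensemble, no independent competing codeword, no change of measure and no final derandomization. An infinite source alphabet needs no truncation or product space. The rule "at least the mean" is taken from [9]. What makes it work for source-dependent inputs is the passage from $U_v$ to $U$. $\square$

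The converse is the argument of Verdú and Han [10], as extended in [3], written in one line.

**Lemma 3.2 (Converse bound)** Let $(\varphi,\psi)$ be any code, and take $X^n=\varphi(V^n)$ as the input. For every $\gamma>0$,

$$\varepsilon_n\ge\Pr\{A_n\le B_n-\gamma\}-e^{-n\gamma}. \tag{3.3}$$

*Proof:* The sets $E_v=\{y:\psi(y)=v,\ p(v)g(\varphi(v),y)\le1/t\}$ are disjoint. Therefore

$$\Pr\{Z\le 1/t,\ \psi(Y)=V\}=\sum_v\int_{E_v}p(v)g(\varphi(v),y)\,Q(dy)\le\frac1t\sum_vQ(E_v)\le\frac1t.$$

Adding $\Pr\{\psi(Y)\ne V\}=\varepsilon_n$ gives $\Pr\{Z\le1/t\}\le\varepsilon_n+1/t$, which is (3.3). $\square$

## 4 Theorems on Transmissibility and $\varepsilon$-Transmissibility

Fix $0\le\varepsilon<1$. For $\varepsilon=0$ the following are Theorems 4.1 and 4.2 of [3]. For general $\varepsilon$ they are Theorems 5.1 and 5.2 there.

**Theorem 4.1 (Direct theorem)** Suppose that some input $\mathbf X=\{X^n\}$, possibly dependent on the source, and some admissible $\{\gamma_n\}$ satisfy

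$$\limsup_{n\to\infty}\Pr\left\{\frac1n\log\frac{W^n(Y^n|X^n)}{P_{Y^n}(Y^n)}\le\frac1n\log\frac1{P_{V^n}(V^n)}+\gamma_n\right\}\le\varepsilon. \tag{4.1}$$

Then $\mathbf V$ is $\varepsilon$-transmissible over $\mathbf W$.

*Proof:* Apply Lemma 3.1 with $\gamma=\gamma_n$, and use $e^{-n\gamma_n}\to0$. $\square$

**Theorem 4.2 (Converse theorem)** If $\mathbf V$ is $\varepsilon$-transmissible over $\mathbf W$, then there is an input $\mathbf X$ such that, for every admissible $\{\gamma_n\}$,

$$\limsup_{n\to\infty}\Pr\left\{\frac1n\log\frac{W^n(Y^n|X^n)}{P_{Y^n}(Y^n)}\le\frac1n\log\frac1{P_{V^n}(V^n)}-\gamma_n\right\}\le\varepsilon. \tag{4.2}$$

*Proof:* Take codes $(\varphi_n,\psi_n)$ with $\limsup\varepsilon_n\le\varepsilon$, and let $X^n=\varphi_n(V^n)$. This input does not depend on $\{\gamma_n\}$. Apply Lemma 3.2 with $\gamma=\gamma_n$. $\square$

## 5 Domination and Separation

For $\varepsilon=0$, Han rewrites (4.1) and (4.2) so that a threshold $c_n$ separates the two spectra. His idea is to condition the input on the upper tail of the entropy spectrum. We use the same idea, condensed into one lemma that serves both conditions.

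**Lemma 5.1 (Separating the spectra)** Fix $n$, an input $X^n$, a real number $s$ and $b>0$. Put

$$\delta=\max\left\{\sqrt{\Pr\{A_n\le B_n+s\}},\ e^{-nb}\right\}.$$

Then there are a number $c$ and an input $X'$, with normalized information density $A_n'$, such that

$$\Pr\{B_n\ge c\}\le\delta,\qquad \Pr\{A_n'\le c+s-2b\}\le\delta.$$

*Proof:* We may assume $\delta<1$. Choose a quantile $d$ with $\Pr\{B_n>d\}\le\delta\le\Pr\{B_n\ge d\}$. Then $c=d+b$ satisfies the first inequality.

Let $(X',Y')$ have the law of $(X,Y)$ given $E=\{B_n\ge d\}$. Since $E$ depends only on $V$, the channel from $X'$ to $Y'$ is still $W$. Moreover $dP_{Y'}/dQ\le1/\delta\le e^{nb}$, so the new density $g'=g/(dP_{Y'}/dQ)$ is almost surely at least $e^{-nb}g$. Hence

$$\Pr\{A_n'\le d+s-b\}\le\Pr\{A_n\le d+s\mid E\}\le\frac{\Pr\{A_n\le B_n+s\}}{\delta}\le\delta.\qquad\square$$

**Theorem 5.1 (Strict domination)** The following are equivalent:

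1) Some input and some admissible $\{\gamma_n\}$ satisfy $\Pr\{A_n\le B_n+\gamma_n\}\to0$.

2) Some input, some $\{c_n\}$ and some admissible $\{\gamma_n\}$ satisfy $\Pr\{B_n\ge c_n\}+\Pr\{A_n\le c_n+\gamma_n\}\to0$.

**Theorem 5.2 (Domination)** The following are equivalent:

1) For every admissible $\{\gamma_n\}$, some input satisfies $\Pr\{A_n\le B_n-\gamma_n\}\to0$.

2) For every admissible $\{\gamma_n\}$, some input and some $\{c_n\}$ satisfy $\Pr\{B_n\ge c_n\}+\Pr\{A_n\le c_n-\gamma_n\}\to0$.

*Proof of Theorems 5.1 and 5.2:* In both cases, 2) implies 1) because

$$\{A_n\le B_n+s\}\subset\{B_n\ge c_n\}\cup\{A_n\le c_n+s\}.$$

For the other direction, apply Lemma 5.1 with $b=\gamma_n/3$. In Theorem 5.1 take $s=\gamma_n$, which gives 2) with the admissible sequence $\{\gamma_n/3\}$. In Theorem 5.2 take the input that 1) supplies for $\{\gamma_n/3\}$, and $s=-\gamma_n/3$, so that $s-2b=-\gamma_n$. In each case $\delta\to0$. $\square$

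Thus strict domination implies transmissibility, and transmissibility implies domination.

**Remark 5.1** In Theorem 5.2 the input and the threshold may depend on $\{\gamma_n\}$. The wording of [3, Theorem 4.4] places them before $\{\gamma_n\}$, and the next example shows that it cannot be read literally. The separation theorems in [3, Section 6] use only one sequence $\{\gamma_n\}$, so they are unaffected. $\square$

**Example 5.1** Let $W^n$ be the noiseless channel on $\{1,\dots,n\}$, and let $P_{V^n}(v)=(2v-1)/n^2$ on the same set. This source is transmissible with zero error.

For every fixed $\tau\ge0$ we have $\Pr\{nB_n\ge\log n+\tau\}\to e^{-2\tau}/4>0$. Hence $\Pr\{B_n\ge c_n\}\to0$ forces $\tau_n\equiv nc_n-\log n\to\infty$. Choose an admissible sequence with $n\gamma_n=\min\{\tau_n/2,\sqrt n\}$ for large $n$. Every input then satisfies

$$\Pr\{A_n>c_n-\gamma_n\}\le\Pr\{P_{X^n}(X^n)<e^{-\tau_n/2}/n\}\le e^{-\tau_n/2}\to0.$$

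So no single $\{c_n\}$ works for all admissible sequences. $\square$

## 6 A Sharper Bound by Sequential Selection

The methods of [6] and [7] give more than (3.1), namely bounds of the form $\mathrm E[1/(1+Z)]$. See [6] for equiprobable messages and [7] for an input independent of the source. Although Section 4 does not need it, we show that this bound too can be reached without an ensemble.

Following Barman and Fawzi [11], who treated equiprobable messages, we track the pointwise maximum of the likelihoods. We apply to it a potential $F$ chosen so that the collision term cancels exactly.

**Theorem 6.1 (Refined direct bound)** Suppose that $g(x,\cdot)$ is a density of $W(\cdot|x)$ with respect to $Q$ for $P_X$-almost every $x$. Then there is a code with $\varepsilon_n\le\mathrm E[1/(1+Z)]$.

*Proof:* Put $f(z)=z/(1+z)$ and $F(z)=zf(z)=z-f(z)$. Both functions increase on $[0,\infty)$. For $z>0$ and $a\ge0$,

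$$\frac{(F(z)-F(a))^+}{z}\ge f(z)-f(a). \tag{6.1}$$

Indeed, the right side is nonpositive if $z\le a$, while $F(a)/z\le f(a)$ if $z>a$.

Let $h_0=0$ and $h_v=\max\{h_{v-1},\,p(v)g(x_v,\cdot)\}$. Here $x_v$ is chosen so that $\int(F(h_v)-F(h_{v-1}))\,dQ$ is at least its mean over $x_v\sim P_{X|V}(\cdot|v)$. Such points form a set of positive probability, so we may also require $g(x_v,\cdot)$ to be a density of $W(\cdot|x_v)$.

The series $\sum_vp(v)g(x_v,\cdot)$ has $Q$-integral one. Hence it has a largest term $h=\sup_vh_v<\infty$ almost everywhere. By (6.1) and $h_{v-1}\le h$,

$$\int\big(F(h_v)-F(h_{v-1})\big)\,dQ\ \ge\ p(v)\,\mathrm E\left[\frac{(F(Z)-F(h_{v-1}(Y)))^+}{Z}\,\middle|\,V=v\right]\ \ge\ p(v)\,\mathrm E\big[f(Z)-f(h(Y))\,\big|\,V=v\big].$$

Summing over $v$, with monotone convergence on the left, gives $\int F(h)\,dQ\ge\mathrm Ef(Z)-\int f(h)\,dQ$. Since $F(h)+f(h)=h$, this says $\int h\,dQ\ge\mathrm Ef(Z)$. The decoder that outputs the first $v$ maximizing $p(v)g(x_v,y)$ is correct with probability $\int h\,dQ$, which proves the theorem. $\square$
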